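# A short proof of the linearization theorem for quasi-Brjuno fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a biholomorphic germ of $\mathbb C^n$ with a quasi-Brjuno fixed point. Raissy proved that $f$ is holomorphically linearizable exactly when it has an osculating manifold on which it is holomorphically linearizable. We give a short self-contained proof. Convergence follows from one inequality, which leads from the Taylor polynomial of degree $m$ of the formal linearization to that of degree $2m$. It needs no counting of small divisors, no sequence of changes of coordinates and no estimate of a quadratic error. The theorems of Brjuno and Rüssmann follow in the same way.

## 1. Introduction

Let $f$ be a germ of biholomorphism of $\mathbb C^n$ with $f(O)=O$. Throughout, $df_O$ is diagonalizable, $\lambda=(\lambda_1,\dots,\lambda_n)$ is its spectrum and $\Lambda=\operatorname{Diag}(\lambda_1,\dots,\lambda_n)$. The germ is *holomorphically linearizable* if the equation
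$$f\circ h=h\circ\Lambda \tag{1}$$
is solved by a biholomorphic germ $h$ fixing $O$, and *formally linearizable* if it is solved by an invertible formal map.

To find the coefficient of $z^k$ in the $j$-th component of $h$, where $k\in\mathbb N^n$ and $|k|\ge2$, one has to divide by $\lambda^k-\lambda_j$. If this number vanishes, the monomial $z^ke_j$ is called *resonant*, and (1) may have no invertible formal solution. If these numbers are nonzero but too small, the solution may diverge. The second difficulty is controlled by the following condition.

**Definition 1.1.** For $m\ge2$ let $\tilde\omega(m)$ be the least nonzero value of $|\lambda^k-\lambda_j|$ with $2\le|k|\le m$ and $1\le j\le n$. The *reduced Brjuno condition* holds if, for some integers $1=p_0<p_1<\cdots$,
$$\sum_{i\ge0}p_i^{-1}\log\tilde\omega(p_{i+1})^{-1}<\infty .$$

The basic convergence result extends a theorem of Siegel [S].

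**Theorem 1.1** (Brjuno, 1971 [Br]). *If no monomial is resonant and the reduced Brjuno condition holds, then $f$ is holomorphically linearizable.*

Rüssmann allowed resonances, under a variant of this arithmetic condition. The form below is Raissy's.

**Theorem 1.2** (Rüssmann, 2002 [Rü2]; Raissy, 2009 [R2]). *If $f$ is formally linearizable and the reduced Brjuno condition holds, then $f$ is holomorphically linearizable.*

Our subject is a geometric criterion for linearizability, which contains Theorem 1.1 and a result of Rong [Ro]. Its statement uses three definitions from [R1]. Given $1\le s\le n$, put $\mu=(\lambda_{s+1},\dots,\lambda_n)$ and split multi-indices as $k=(k',k'')\in\mathbb N^s\times\mathbb N^{n-s}$.

**Definition 1.2.** The spectrum has *only level $s$ resonances* if, for $|k|\ge2$:

- $\lambda^k\in\{\lambda_1,\dots,\lambda_s\}$ exactly when $|k'|=1$ and $\mu^{k''}=1$;
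- $\lambda^k\in\{\lambda_{s+1},\dots,\lambda_n\}$ only when $k'=0$.

**Definition 1.3.** The origin is a *quasi-Brjuno fixed point of order $s$* if $df_O$ is diagonalizable, its spectrum has only level $s$ resonances, and the reduced Brjuno condition holds.

**Definition 1.4.** An *osculating manifold of codimension $s$* is a germ at $O$ of an $f$-invariant complex submanifold $M$ of codimension $s$ whose normal bundle $N_M$ carries a flat holomorphic connection commuting with the action of $df$.

As in [R1, §§3–4], it is understood that $\lambda_1,\dots,\lambda_s$ are the eigenvalues of $df_O$ normal to $M$ (see Remark 3.2).

**Theorem 1.3** (Raissy, 2007 [R1]). *Suppose that $O$ is a quasi-Brjuno fixed point of order $s$ of $f$. The following are equivalent:*

*(i) $f$ is holomorphically linearizable;*

*(ii) $f$ has an osculating manifold $M$ of codimension $s$ with $f|_M$ holomorphically linearizable.*

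The purpose of this paper is to give a simpler proof of Theorem 1.3. We use neither Theorem 1.1 nor Theorem 1.2; both come out of the argument.

The idea is to fix the formal solution $h$ and compare it with its own Taylor polynomial $h_m$ of degree $m$. The terms of $h$ of degrees $m+1,\dots,2m$ can be computed from $h_m$ by dividing *only once* by small divisors. Hence a bound on the Jacobian $Dh_m$ gives a bound on $Dh_{2m}$, and this is the only quantity we have to follow.

Two ingredients are classical. Writing a correction as $Dh_m\,w$, so that the linearized equation gets constant coefficients, is the device of the modified Newton method of Rüssmann [Rü1] and Zehnder [Z]; see also [L]. Doubling the order, and absorbing a small divisor by shrinking the radius by its $m$-th root, goes back to Brjuno [Br]; see Bernard's account [Be]. The closest earlier proof in the resonant setting is Rüssmann's iteration [Rü2]. Our contribution is to turn these ingredients into one a priori inequality for the formal solution, Lemma 5.2.

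Section 2 puts the arithmetic hypothesis in dyadic form. Section 3 translates condition (ii) into coordinates. Section 4 constructs $h$ and proves the doubling identity. Section 5 proves convergence, and with it Theorem 1.3. Section 6 derives Theorem 1.2 and compares the proof with earlier ones.

We shall write $z=(x,y)\in\mathbb C^s\times\mathbb C^{n-s}$, and $J$ for the ideal $(x_1,\dots,x_s)$ of $\mathbb C[[z]]$. A series has *order at least $d$* if it has no terms of degree less than $d$. The parts of $u$ of degree at most $d$ and greater than $d$ are $[u]_{\le d}$ and $[u]_{>d}$. We set
$$\mathcal A=\{u\in\mathbb C[[z]]^n \text{ of order at least } 2:\ u_j\in J^2\text{ for }j\le s,\ \ u_j\in J\text{ for }j>s\},$$
and call the monomials $z^ke_j\in\mathcal A$ *admissible*. A formal map lies in $\mathcal A$ if and only if all its monomials are admissible.

## 2. Reduced Brjuno condition vs dyadic Brjuno condition

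We shall only divide by the divisors of admissible monomials. If none of these monomials is resonant, put
$$\Omega(m)=\max\Big(\{1\}\cup\big\{|\lambda^k/\lambda_j-1|^{-1}: z^ke_j\text{ admissible},\ |k|\le m\big\}\Big),$$
$$B=\sum_{\nu\ge0}2^{-\nu}\log\Omega(2^{\nu+1}).$$
The passage to the dyadic sum is standard.

**Lemma 2.1.** *At a quasi-Brjuno fixed point of order $s$, no admissible monomial is resonant and $B<\infty$.*

*Proof.* An admissible monomial $z^ke_j$ has $|k'|\ge2$ if $j\le s$, and $|k'|\ge1$ if $j>s$. By Definition 1.2 it is not resonant.

Let $\ell(m)=\max\{0,\log\tilde\omega(m)^{-1}\}$. This function is non-decreasing. It either vanishes identically or equals $\log\tilde\omega(m)^{-1}$ for all large $m$, so $\sum_i p_i^{-1}\ell(p_{i+1})<\infty$. Group the indices $\nu$ according to the $i$ for which $p_i<2^{\nu+1}\le p_{i+1}$. In the $i$-th group the numbers $2^{-\nu}$ add up to at most $4/p_i$. Therefore
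$$\sum_{\nu\ge0}2^{-\nu}\ell(2^{\nu+1})\le4\sum_{i\ge0}p_i^{-1}\ell(p_{i+1})<\infty .$$
Finally, $\log\Omega(m)\le\ell(m)+\log\max\{1,|\lambda_1|,\dots,|\lambda_n|\}$. ∎

## 3. Osculating manifolds

The geometric hypothesis serves only to choose coordinates. The choice is that of [R1, §3], and we include the proof. We use the following form of the Frobenius theorem: a holomorphic vector bundle with a flat holomorphic connection has, near each point, a holomorphic frame of parallel sections.

**Proposition 3.1.** *If condition (ii) of Theorem 1.3 holds, then in suitable holomorphic coordinates*
$$f=\Lambda\circ g,\qquad g=\mathrm{id}+G,\qquad G\in\mathcal A. \tag{2}$$

*Proof.* Let $V_1,\dots,V_s$ be a parallel frame of $N_M$. The parallel sections are the linear combinations of the $V_i$ with constant coefficients. Since $df$ commutes with the connection, it sends parallel sections to parallel sections. So its matrix $C$ in this frame is constant along $M$.

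Choose coordinates with $M=\{x=0\}$ and such that $y$ linearizes $f|_M$, say $f(0,y)=(0,C'y)$. Write $V_j=\sum_i a_{ij}(y)\,\partial/\partial x_i$ modulo $TM$, and replace $x$ by $a(y)^{-1}x$. Then $V_j$ is the class of $\partial/\partial x_j$, so
$$f(x,y)=\big(Cx+O(|x|^2),\ C'y+O(|x|)\big).$$
In particular $f-df_O\in\mathcal A$.

This property is preserved by linear changes of coordinates that leave $\{x=0\}$ invariant, because the new $x$ is then a linear function of the old $x$ alone. Since $df_O$ is diagonalizable, its invariant subspace $\{x=0\}$ has a basis of eigenvectors, which extends to a basis of eigenvectors of $\mathbb C^n$. Hence one such change makes $df_O=\Lambda$, and then $G=\Lambda^{-1}(f-\Lambda)\in\mathcal A$. ∎

**Remark 3.2.** The convention on the normal eigenvalues cannot be dropped. The germ $f(x,y)=(x/2,\,y+y^2)$, with $\lambda=(1/2,1)$, has a quasi-Brjuno fixed point of order $1$. It is linear on the invariant line $\{y=0\}$ and preserves the trivial connection on the normal bundle of that line, but the normal eigenvalue is $\lambda_2$. The germ is not linearizable, since its fixed point is isolated and that of $\Lambda$ is not.

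## 4. Formal linearization

In this section $f$ has the form (2) and no admissible monomial is resonant. For a formal map $u$ put
$$Tu=\Lambda^{-1}\circ u\circ\Lambda,\qquad Lu=Tu-u .$$
The operator $L$ multiplies $z^ke_j$ by $\lambda^k/\lambda_j-1$. It is therefore a bijection of $\mathcal A$ that preserves degrees. Equation (1) reads
$$Th=g\circ h. \tag{3}$$

**Proposition 4.1.** *Equation (3) has a unique formal solution $h=\mathrm{id}+H$ with $H\in\mathcal A$.*

*Proof.* The equation is $LH=G\circ(\mathrm{id}+H)$. If $H\in\mathcal A$, the substitution $z\mapsto z+H(z)$ maps $J$ into $J$, and hence $J^2$ into $J^2$. So the right-hand side lies in $\mathcal A$. As $G$ has order at least $2$, the part of degree $d$ of the right-hand side involves only the terms of $H$ of degree less than $d$. Thus the equation determines $H\in\mathcal A$ degree by degree. ∎

From now on $h$ is this solution and $h_m=[h]_{\le m}$. The next lemma computes $h_{2m}$ from $h_m$ with a single inversion of $L$. We write $Du$ for the Jacobian matrix of $u$, and $Dg(P)$ for $(Dg)\circ P$.

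**Lemma 4.2.** *Let $m\ge1$, $P=h_m$ and $w=(DP)^{-1}(h-P)$. Then $w\in\mathcal A$ and, modulo terms of degree greater than $2m$,*
$$Dg(P)\,DP\,Lw\equiv[G\circ P]_{>m}. \tag{4}$$

*Proof.* Let $v\in\mathcal A$. The derivation $\sum_i v_i\,\partial/\partial z_i$ takes its values in $J$, so by the Leibniz rule it maps $J^2$ into $J^2$. Applying it to the components of $P-\mathrm{id}\in\mathcal A$ gives $(DP-I)v\in\mathcal A$. Hence
$$w=\sum_{i\ge0}(I-DP)^i(h-P)$$
lies in $\mathcal A$. It has order at least $m+1$.

Put $Q=g\circ P$ and insert $h=P+DP\,w$ in the two sides of (3). The chain rule and Taylor's formula give
$$Th=TP+D(TP)\,Tw,\qquad g\circ h\equiv Q+DQ\,w,$$
because terms at least quadratic in $w$ have degree greater than $2m$.

Comparing the terms of degree at most $m$ yields $TP=[Q]_{\le m}$. So $D(TP)-DQ$ has order at least $m$, and $D(TP)\,Tw\equiv DQ\,Tw$. It follows that
$$DQ\,(Tw-w)\equiv Q-TP=[Q]_{>m}.$$
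This is (4), since $DQ=Dg(P)\,DP$ and $Q=P+G\circ P$. ∎

## 5. Holomorphic linearization

For a scalar series $u=\sum u_kz^k$ and $r>0$ let $\|u\|_r=\sum|u_k|r^{|k|}\in[0,\infty]$. For a vector or a matrix of series, add the norms of all the entries. These norms are submultiplicative and do not increase under truncation. We use four immediate properties.

(a) If $E$ is a matrix with $E(O)=0$ and $\|E\|_r\le\frac12$, then $\|(I+E)v\|_r\le\frac32\|v\|_r$. By the geometric series, also $\|(I+E)^{-1}v\|_r\le2\|v\|_r$.

(b) If $P(O)=O$ and each component of $P$ has $\|\cdot\|_r$-norm at most $R$, then $\|u\circ P\|_r\le\|u\|_R$.

(c) If $u$ is homogeneous of degree $d$, then $r\|Du\|_r=d\|u\|_r$. Hence $\|u\|_r\le r\|Du\|_r$ whenever $u(O)=O$, and $r\|Du\|_r\le d\|u\|_r$ for polynomials of degree at most $d$.

(d) If $u$ has order at least $m$ and $r'\le r$, then $\|u\|_{r'}\le(r'/r)^m\|u\|_r$.

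**Theorem 5.1.** *Let $f$ be a holomorphic germ of the form (2). Assume that no admissible monomial is resonant and that $B<\infty$. Choose $r_0>0$ with $\|DG\|_{2r_0}\le\frac12$. Then the formal linearization $h$ of Proposition 4.1 satisfies*
$$\|Dh-I\|_\rho\le\tfrac12,\qquad\text{where }\ \rho=192^{-2}e^{-B}r_0 .$$
*In particular, $h$ converges on the polydisc of radius $\rho$.*

*Proof.* Such an $r_0$ exists because $G$ converges and $DG(O)=0$. The whole proof rests on the following inequality.

**Lemma 5.2.** *If $m\ge1$, $0<r\le r_0$ and $\|Dh_m-I\|_r\le\frac12$, then*
$$\|Dh_{2m}-Dh_m\|_r\le12\,m\,\Omega(2m).$$

*Proof.* Take $P=h_m$ and $w$ as in Lemma 4.2. By (c) we have $\|P-\mathrm{id}\|_r\le r/2$, so every component of $P$ has norm at most $2r$. By (b) and (c),
$$\|Dg(P)-I\|_r\le\|DG\|_{2r}\le\tfrac12,\qquad \|G\circ P\|_r\le\|G\|_{2r}\le r .$$
Thus (a) applies to both $Dg(P)$ and $DP$. Multiplying (4) by their inverses gives $\|[Lw]_{\le2m}\|_r\le4r$. Since $w\in\mathcal A$, the definition of $\Omega$ gives
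$$\|[w]_{\le2m}\|_r\le4r\,\Omega(2m). \tag{5}$$
Now $h_{2m}-h_m$ is the truncation at degree $2m$ of $DP\,[w]_{\le2m}$. By (a) its norm is at most $6r\,\Omega(2m)$, and (c) with $d=2m$ finishes the proof of the lemma. ∎

Writing $m=2^\nu$, define decreasing radii by
$$r_{\nu+1}=r_\nu\,\big(48\,m^2\,\Omega(2m)\big)^{-1/m}.$$
We claim that for all $\nu\ge0$
$$\|Dh_m-I\|_{r_\nu}\le\frac12-\frac1{2m}. \tag{6}$$
This holds for $\nu=0$ because $h_1=\mathrm{id}$. Suppose that it holds for $\nu$. The matrix $Dh_{2m}-Dh_m$ has order at least $m$, so Lemma 5.2 and (d) give
$$\|Dh_{2m}-Dh_m\|_{r_{\nu+1}}\le\frac{12\,m\,\Omega(2m)}{48\,m^2\,\Omega(2m)}=\frac1{4m}.$$
Adding this to (6) gives (6) for $\nu+1$.

The radii decrease to $\rho$, because
$$\sum_{\nu\ge0}\log\frac{r_\nu}{r_{\nu+1}}=\sum_{\nu\ge0}2^{-\nu}\log\big(48\cdot4^\nu\,\Omega(2^{\nu+1})\big)=2\log192+B .$$
Hence $\|Dh_{2^\nu}-I\|_\rho\le\frac12$ for every $\nu$, which means that $\|Dh-I\|_\rho\le\frac12$. By (c), $\|h-\mathrm{id}\|_\rho\le\rho/2$, so $h$ converges. ∎

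*Proof of Theorem 1.3.* If (i) holds, take coordinates in which $f=\Lambda$. Then $M=\{x=0\}$ satisfies (ii), with the connection for which the classes of the $\partial/\partial x_i$ are parallel.

If (ii) holds, Lemma 2.1 and Proposition 3.1 provide the hypotheses of Theorem 5.1. So (1) has a convergent solution tangent to the identity, which is a biholomorphic germ. ∎

## 6. Final remarks

For $s=n$ one can take $M=\{O\}$, so we have also proved Theorem 1.1. Theorem 1.2 needs one more observation.

*Proof of Theorem 1.2.* Take coordinates with $df_O=\Lambda$, write $f=\Lambda\circ(\mathrm{id}+G)$, and let $h$ be an invertible formal solution of (1). Its linear part commutes with $\Lambda$, so we may assume that $h$ is tangent to the identity. Define $\Omega$ using all non-resonant monomials of degree at least $2$. The proof of Lemma 2.1 gives $B<\infty$.

The derivation of (4) did not use $\mathcal A$. In the estimates of Section 5, $\mathcal A$ was used only for (5). It is therefore enough to choose $h$ so that $[w]_{\le2m}$ contains no resonant monomial, for each $m=1,2,4,\dots$

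Given $m$, let $v$ be the resonant part of $[w]_{\le2m}$. The map $\mathrm{id}-v$ commutes with $\Lambda$, so $h\circ(\mathrm{id}-v)$ also solves (1). Since $v$ has order at least $m+1$, this new solution equals $P+DP\,(w-v)$ up to degree $2m$. It thus has the same $h_m$, and it has the required property for $m$.

Make this modification for $m=1,2,4,\dots$ in turn. The property for $m$ depends only on $h_{2m}$, which the later modifications leave unchanged. The coefficients therefore stabilize, and the limit is the required formal solution. ∎

The proofs in [R1] and [R2] follow the method of Siegel, Brjuno and Pöschel [Pö]. Each coefficient of $h$ is bounded by a combinatorial factor times a long product of inverse small divisors. The first factor is handled by a generating function. The second needs a lemma separating the multi-indices of very small divisors, and a counting lemma proved by an induction with nested cases. None of these steps occurs here, because (4) involves $L$ only once.

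The known iterative proofs also avoid counting, but they have more to estimate. Schemes of successive conjugations, such as the recent one-dimensional proofs [Be] and [GM], bound a change of coordinates, its inverse and the transformed germ at every step, and then control the composition of all the changes. Newton schemes for (1), as in [Z] and [L], follow an approximate solution together with its error, and show that the error decays fast enough.

Here the approximate solutions are truncations of the exact formal one, so the quadratic remainder drops out of (4) for reasons of degree. The error $[G\circ P]_{>m}$ is a tail of $G\circ P$, and the trivial bound $r$ for it suffices. No norm bound for $T$ is used, so eigenvalues off the unit circle need no separate treatment.

The method has two limitations. The radius in Theorem 5.1 is not optimal; sharper bounds in the non-resonant case are given in [GLS], [FMS] and [GM]. Moreover, Lemma 4.2 inverts the Jacobian of $P$, so it does not apply as it stands to the lower-dimensional invariant manifolds of [Pö].
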